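\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathop{\rm Re}}

\begin{document}
\centerline{\large\bf Light Deflection by Gravitational Waves}
\centerline{\large\bf Beyond the Linear Approximation}
\vspace*{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}
\vspace*{0.5cm}

Light that passes a source of gravitational waves at a distance $b$ is deflected and delayed. In linearized gravity the deflection is known to decrease as $1/b^3$, rather than as the $1/b$ once hoped for. Here the problem is taken beyond linear order, for an isolated source that was stationary in the past. In full general relativity, the $1/b^3$ law is shown to persist at fixed arrival time. The linear multipole series is replaced by a nonlinear one, found to all orders, and a new term of definite sign advances and blue-shifts the light. At order $G^2$, the delay and the deflection are reduced to quadratures for every such source and every $b$ outside it. For the mass--quadrupole coupling, which includes the wave tails, the quadratures are done in closed form at any ratio of $b$ to the wavelength.

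\clearpage

The bending and the delay of light are among the oldest probes of gravity. They are sensitive to the field along the whole path of a photon, and it is natural to ask whether they can reveal gravitational waves close to their source, where the waves are strong.

Fakir \cite{fakir} examined this for a wave $h=(H/r)e^{i\Omega(r-t)}$ emitted between a star and the Earth. He expressed the deflection and the frequency modulation through exponential integrals of $b\Omega$, where $b$ is the impact parameter. He concluded that both are of order $H\Omega$ for $b\Omega\lesssim1$ and decrease roughly as $1/b$ beyond.

This conclusion did not survive. Damour and Esposito-Far\`ese \cite{def} used the complete linearized field of a quadrupole $Q_{ij}$ and found that the wave-zone terms cancel (see also \cite{kj}). With axis 3 along the ray and axis 1 along the impact vector, what remains is the delay
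\begin{equation}
V=\frac{2}{b^2}\,(Q_{11}-Q_{22}) ,
\label{def}
\end{equation}
whose gradient is the deflection. (We set $G=c=1$, and use $G$ only to count orders.) Finite distances \cite{ksge} and all higher multipoles \cite{kkp} were added later, always at first order in $G$.

Much less is known beyond that order. The mass--quadrupole term has been computed for a static body \cite{zschocke}. A bound pair of point masses has been treated to second order in $G/c^2$ \cite{brugmann}, where neither tails nor radiated energy appear. Rays near a ringing black hole have been traced numerically \cite{zcc} and described by a Born integral \cite{pantig}, and both of these studies again report a $1/b$ behaviour.

There are reasons to doubt that the cancellation is exact. The mass of the source bends the ray and scatters the waves, and the waves themselves gravitate. A small residue with a slow fall-off would dominate at large $b$. We settle the matter by deriving 1) the behaviour at large $b$ in the full theory; 2) the complete solution at order $G^2$, for all $b$; 3) a closed form for its mass--quadrupole part. To my knowledge all three are new.

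\bigskip
Let the vacuum outside a tube $r=R$ be described by the Bondi--Sachs metric
\begin{equation}
ds^2=-e^{2\chi}(W du^2+2\,du\,dr)+r^2h_{AB}(d\theta^A-U^Adu)(d\theta^B-U^Bdu).
\label{metric}
\end{equation}
We make two assumptions. The functions $\chi,W,U^A,h_{AB}$ are smooth in $u$, $\theta^A$ and $x=1/r$, down to $x=0$. For $u\le0$ they are independent of $u$, and the frame is the usual one in which the initial shear vanishes. Nothing is assumed about the interior of the tube.

The vacuum equations give \cite{bondi}
\begin{align}
h_{AB}&=\gamma_{AB}\left(1+\tfrac14x^2C_{DE}C^{DE}\right)+xC_{AB}+O(x^3),\nonumber\\
\chi&=-\tfrac1{32}x^2C_{DE}C^{DE}+O(x^3),\qquad
U^A=-\tfrac12x^2D_BC^{AB}+O(x^3),\label{exp}\\
W&=1-2{\cal M}x+O(x^2),\qquad
\dot{\cal M}=\tfrac14D_AD_B\dot C^{AB}-\tfrac18\dot C_{AB}\dot C^{AB},\nonumber
\end{align}
where $C_{AB}$ is trace-free and a dot is $\partial/\partial u$. Write the unit sphere as $\gamma=|d\zeta|^2/P^2$, with $P=1+|\zeta|^2/4$, and put the observer at null infinity in the direction $\zeta=0$. Set $C=C_{\zeta\zeta}$. At $\zeta=0$ this is the observed wave-form, $C=\frac12r(h_+-ih_\times)$, and there
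\begin{equation}
{\cal M}(u)-{\cal M}(0)=2\re\,\partial_{\bar\zeta}^2C-\int_0^u|\dot C|^2d\tau .
\label{loss}
\end{equation}

Use the retarded time, denoted $\tau$, as the parameter along a light ray. Solving the null condition for $E=-p_u$ gives the Hamiltonian
\begin{equation}
E=\tfrac12x^2Wp_x+U^Ap_A+\frac{e^{2\chi}h^{AB}p_Ap_B}{2p_x}.
\label{ham}
\end{equation}
Let $E_0$ be the same function for the initial stationary metric, continued to all $u$.

Consider a photon that has unit energy in the stationary region, and reaches the observer at time $u$ with energy $E_{obs}$. Had the source stayed quiet, this photon would have followed a ray of $E_0$, which we call the {\em quiet ray}. It would have reached infinity at a time $u'$, in a direction $\zeta'$, with $p_\zeta=-\bar w/2$. This defines the complex impact parameter $w=be^{i\phi}$. The wave-induced deflection and delay are
\begin{equation}
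\alpha=-\zeta',\qquad V(u,w)=u-u'-\re(\bar w\zeta').
\label{V}
\end{equation}
The last term accounts for the tilt between the two outgoing wave fronts.

Since $E$ is homogeneous of degree one in the momenta, the action $\int(p_xdx+p_Ad\theta^A-Ed\tau)$ vanishes on every ray. Vary it on the real ray and on the quiet ray, from a common event with $\tau<0$, and subtract. For later use, let the real ray obey $E_\mu=E_0+\mu(E-E_0)$ and vary $\mu$ too. Then
\[
0=-E_{obs}\,du+du'+\re(\bar w\,d\zeta')-d\mu\int(E-E_0)\,d\tau .
\]
Comparison with the differential of eq.(\ref{V}) gives the exact relations
\begin{equation}
\alpha=2\frac{\partial V}{\partial\bar w},\qquad
E_{obs}=1-\frac{\partial V}{\partial u},\qquad
\frac{\partial V}{\partial\mu}=\int_0^u(E_0-E)\,d\tau .
\label{grad}
\end{equation}
So the one function $V$ gives both the astrometric and the timing effect, as it does in the linear theory.

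\bigskip
We begin with large $b$, at fixed $u$. Put $\eps=1/\bar w$ and $s=u-\tau$, and make the canonical rescaling
\begin{equation}
\zeta=\eps Z,\qquad x=|\eps|^2X,\qquad p_\zeta=\frac{\Pi}{\eps},\qquad p_x=\frac{\kappa}{2|\eps|^2},
\label{scale}
\end{equation}
which is modelled on Penrose's plane-wave limit \cite{penrose}. By eq.(\ref{exp}), $h^{\zeta\zeta}$ contains a factor $x$ and $U^A$ a factor $x^2$. These absorb all the negative powers of $\eps$ and $\bar\eps$ in eq.(\ref{ham}). Hence $E_\mu$ is a smooth function of the new variables and of the complex parameter $\eps$, and it equals $4|\Pi|^2/\kappa+O(|\eps|^2)$.

The real ray ends at $X=Z=0$. Its final momenta $\Pi,\kappa$ are fixed by the conditions $\Pi=-\frac12$, $E=1$ at the end of the quiet ray. At $\eps=0$ the momenta are constant, and there is the nondegenerate solution
\[
\Pi=-\tfrac12,\qquad\kappa=1,\qquad X=Z=2s ,
\]
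which meets $X=0$ transversally. By the implicit function theorem the rays exist for all small $\eps$, and $V=u-u'-\re Z'$ is a smooth function of $(u,\eps)$.

Split its Taylor series as
\begin{equation}
V=F(\eps)+\overline{F(\eps)}+N ,
\label{split}
\end{equation}
where every term of $N$ contains both $\eps$ and $\bar\eps$. The terms of $F+\bar F$ are the harmonic functions of $w$.

To find $F$, set $\bar\eps=0$ in all the Taylor series. The Hamiltonian becomes
\[
E=\frac4\kappa\left[\Pi\bar\Pi-\eps^2X\,C(\tau,\eps Z)\,\bar\Pi^2\right],
\]
where $C(\tau,\zeta)$ is the Taylor series of $C$ in $\zeta$ at $\bar\zeta=0$. As $\bar Z$ is absent, $\bar\Pi=-\frac12$ throughout. Two of Hamilton's equations then close on themselves:
\[
\frac{dZ}{d\tau}=-\frac2\kappa,\qquad\frac{d\kappa^2}{d\tau}=4\eps^2C(\tau,\eps Z).
\]
On the quiet ray $\kappa=1$, so that $Z'=Z(0)-2u'$. Moreover $\bar Z'=2\bar\eps\,\partial V/\partial\bar\eps$ by eq.(\ref{grad}), and this vanishes at $\bar\eps=0$. Therefore $F=u-Z(0)/2$, that is,
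\begin{equation}
F=\int_0^u\Big(1-\frac1\kappa\Big)d\tau,\qquad
\kappa(\tau)^2=1+4\eps^2\int_0^\tau C\Big(\tau',\,2\eps\int_{\tau'}^u\frac{d\tau''}{\kappa(\tau'')}\Big)d\tau' .
\label{F}
\end{equation}
Iteration gives each coefficient of $F$, exactly in $G$, in finitely many steps. No convergence of the series is needed below. (In terms of $\tau(\zeta)$ the two equations read $d^2\tau/d\zeta^2=C/2$, which is Newman's good-cut equation \cite{newman} on the line $\bar\zeta=0$.) With $A(\tau)=\int_0^\tau C\,d\tau'$, and everything evaluated at $\zeta=0$,
\begin{equation}
F=\int_0^u\left[\frac{2sC}{\bar w^2}+\frac{4s^2\partial_\zeta C}{\bar w^3}
+\frac{4s^3\partial^2_\zeta C-6A^2}{\bar w^4}\right]d\tau+O(b^{-5}).
\label{F4}
\end{equation}

To find $N$ through fourth order, we integrate the last of eqs.(\ref{grad}) over $0\le\mu\le1$. The difference $E-E_0$ is of second order in $\eps$, and $E_0$ differs from its flat form only at fourth order. There are thus two contributions: the integral of $E_0-E$ along the straight line, and the second iteration of the leading term of $E-E_0$.

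The straight line is
\[
\zeta=2s\eps,\qquad x=\frac{2s}{b^2P},\qquad p_{\bar\zeta}=-\frac{w}{2P},\qquad p_x=\frac{b^2P}{2}.
\]
Along it, eqs.(\ref{exp}) and (\ref{ham}) give
\[
E_0-E=2\re\left[2s\eps^2C-4s^2\eps^2\bar\eps\,\partial_{\bar\zeta}C\right]
+\frac{4s^3[{\cal M}(\tau)-{\cal M}(0)]-6s^2|C|^2}{b^4}+O(b^{-5}).
\]
Expand the first bracket in $\bar\zeta=2s\bar\eps$. The terms linear in $\bar\eps$ cancel, and the quadratic ones leave $-4s^3b^{-4}\partial^2_{\bar\zeta}C$. By eq.(\ref{loss}), this cancels the part of the mass term that is linear in $C$. After one integration by parts, the straight line contributes $-b^{-4}\int(s^4|\dot C|^2+6s^2|C|^2)\,d\tau$ to $N$.

For the second contribution it suffices to add the leading term of $\mu(E-E_0)$ to $4|\Pi|^2/\kappa$. Then $\Pi=-\frac12$ is conserved, and the Hamiltonian is $(1-\mu X\dot a)/\kappa$ with $a=2\re(\eps^2A)$. Its equations give $\kappa^2=1+4\mu a$ and $d(X/\kappa)/d\tau=-2/\kappa^3$. Hence
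\[
\frac{\partial V}{\partial\mu}=\int_0^u\dot a\,\frac X\kappa\,d\tau=\int_0^u\frac{2a\,d\tau}{(1+4\mu a)^{3/2}} .
\]
The quadratic part of $V$ is $-6\int a^2d\tau$, and its mixed term is $-12b^{-4}\int|A|^2d\tau$. Altogether,
\begin{equation}
N=-\frac1{b^4}\int_0^u\Big[(u-\tau)^4|\dot C|^2+6(u-\tau)^2|C|^2+12|A|^2\Big]d\tau+O(b^{-5}).
\label{N}
\end{equation}

Thus, {\em for any source satisfying our two assumptions, however strong, the delay at fixed $u$ has the expansion (\ref{split}), with $F$ given to all orders by eq.(\ref{F}) and $N$ by eq.(\ref{N}). The expansion may be differentiated term by term. In particular,}
\begin{equation}
\alpha=-\frac{8}{\bar w^3}\int_0^u(u-\tau)\,C\,d\tau+O(b^{-4}).
\label{alpha}
\end{equation}
No $1/b$ or $1/b^2$ deflection arises at any order in $G$, and the coefficient of $1/b^3$ is fixed by the wave-form that the observer receives. The $1/b$ behaviour reported in \cite{zcc,pantig} therefore cannot be the large-$b$ law, at fixed $u$, of a spacetime in this class.

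\bigskip
The expansion just obtained is not uniform in $u$. It does not describe a source that has been radiating for a time longer than $b$. To reach that case we keep $b>R$ and $u$ arbitrary, and let the metric (\ref{metric}) depend smoothly on $G$, with flat space at $G=0$. At $G=0$ the real and quiet rays coincide, so the implicit function theorem applies again. The coefficients of $V$ in powers of $G$ are smooth for $b>R$ and, by eq.(\ref{scale}), at $\eps=0$ as well.

One might expect to need the metric at order $G^2$, with all its tail integrals. This can be avoided by iterating the Jacobi equation, a standard device in second-order lensing \cite{lens}. Let $k$ be the tangent to a ray, $\lambda$ its affine parameter, and $m=e_1+ie_2$ a parallel screen basis. In vacuum the complex separation $\xi$ of neighbouring rays obeys
\begin{equation}
\frac{d^2\xi}{d\lambda^2}=\Psi\bar\xi,\qquad\Psi=-\tfrac12R_{mkmk}.
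\label{jac}
\end{equation}
The absence of a term proportional to $\xi$ is what makes the calculation possible.

Vary $w$ by $dw$ at fixed $u$. Let $\xi,\Psi$ refer to the real ray and $\xi_0,\Psi_0$ to the quiet one. Take $\lambda$ and $m$ to agree on the common part of the two rays. At the end of the quiet ray, let $\lambda-r\to0$ and align $m$ with the $\zeta$ axes. The difference $\psi=\Psi-\Psi_0$ vanishes on the common part. Both curvatures are $x^4$ times smooth functions, by conformal invariance of the Weyl tensor, so the integrals below converge and may be expanded in $G$.

All the real rays end at one point of null infinity. Hence $\xi$ stays bounded and $d\xi/d\lambda\to0$. On the quiet ray, $\zeta=\zeta'+P(\zeta')^2w/r+O(r^{-2})$ and $r=\lambda+O(1/\lambda)$. Since $\zeta'=O(G)$,
\[
\xi_0=\eta+\nu\lambda+o(1),\qquad\eta=dw+O(G^2),\qquad\nu=-d\alpha+O(G^3).
\]
(The factor $P$ and the rotation of the polar basis change $r\,d\zeta$ by relative amounts of order $|\zeta'|^2$, $|\zeta'|b/r$ and $r^{-2}$, which these errors cover.) Integrating eq.(\ref{jac}) on the two rays and subtracting gives, exactly,
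\begin{equation}
-\nu=\int\left[\psi\bar\xi+\Psi_0(\bar\xi-\bar\xi_0)\right]d\lambda .
\label{nu}
\end{equation}

At first order $\lambda$ is the Cartesian coordinate $z$ along the line, and
\[
\nu=-\bar\eta\int\psi\,dz,\qquad
\xi_0=\eta+\nu z+\bar\eta Y,\qquad
\xi-\xi_0=\bar\eta\int_{-\infty}^z(z-z')\psi(z')\,dz',
\]
where
\begin{equation}
Y(z)=\int_z^\infty(z'-z)\Psi_0(z')\,dz'.
\label{Y}
\end{equation}
Insert these in eq.(\ref{nu}) and take the coefficient of $\eta$. On the left it is $\partial\alpha/\partial w=\frac12\nabla^2V$, with $\nabla^2$ the Laplacian of the impact plane. On the right, the curvature of order $G^2$ multiplies only $\bar\eta$, and drops out. Using $\max(z-z',0)-z=-\min(z,z')$, we obtain $\nabla^2V=S+O(G^3)$, with
\begin{equation}
S=4\re\int\psi\bar Y\,dz-2\iint\min(z,z')\,\psi(z)\bar\psi(z')\,dz\,dz' .
\label{S}
\end{equation}
Here $\psi$ and $\Psi_0$ are the {\em linearized} curvatures of the waves and of the initial field, on the straight line $t=u+z$.

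This leaves a harmonic function undetermined, and eq.(\ref{F}) supplies it. Let a subscript $n$ denote the coefficient of $e^{in\phi}$. A monomial that contains both $\eps$ and $\bar\eps$ and belongs to this mode has degree at least $|n|+2$. So $V_n-(F+\bar F)_n=O(b^{-|n|-2})$ and $S_n=O(b^{-|n|-4})$. No nonzero harmonic function in mode $n$ decays as fast as $b^{-|n|-2}$. The radial equation therefore has the unique solution
\begin{equation}
V_n(b)=(F+\bar F)_n+\int_b^\infty\frac{\sinh[n\ln(b'/b)]}{n}\,S_n(b')\,b'\,db'+O(G^3),
\label{sol}
\end{equation}
where the fraction means $\ln(b'/b)$ for $n=0$.

Thus, {\em eqs.(\ref{F}), (\ref{S}) and (\ref{sol}) give the delay, the deflection and the frequency shift through order $G^2$, for arbitrary multipoles and for all $b>R$. They require only the emitted wave-form and the linearized field.}

\bigskip
Let us carry out the integrals for the coupling of the waves to the initial mass $M$. On the line, $s=r-z$, and with $\rho=b^2$,
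\[
z=\frac{\rho-s^2}{2s},\qquad r=\frac{\rho+s^2}{2s},\qquad|dz|=\frac{r\,ds}{s}.
\]
The mass has $\Psi_0=3Mw^2/r^5$. The function $K=s^2/r$ satisfies $\partial_z^2K=3\rho^2/r^5$ and is $O(z^{-3})$ as $z\to+\infty$. Hence $Y=MK/\bar w^2$, and its contribution to eq.(\ref{S}) is
\begin{equation}
S_M=4M\re\Big[w^{-2}\int K\psi\,dz\Big].
\label{SM}
\end{equation}

Now take the mass-quadrupole part of the wave-form, $rh^{TT}_{ij}=2\ddot Q^{TT}_{ij}(u)$, with $Q_{ij}$ trace-free and zero for $u\le0$. This defines $Q_{ij}$ as the radiative moment. At $\bar\zeta=0$ one has $C=\frac12\ddot Q_{ij}\bar m^i\bar m^j$ for all $\zeta$. So the part of $F+\bar F$ linear in $Q_{ij}$ is exactly eq.(\ref{def}), and contains no term in $M$.

The linearized trace-reversed field \cite{def} is
\[
\bar h_{00}=2\partial_i\partial_j\Phi_{ij},\qquad\bar h_{0i}=2\partial_t\partial_j\Phi_{ij},\qquad\bar h_{ij}=2\partial_t^2\Phi_{ij},
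\]
with $\Phi_{ij}=Q_{ij}(t-r)/r$. Write $\partial_k=\partial_t+\partial_z$ and $\partial_m=2\partial/\partial\bar w$. Then
\[
\psi=\tfrac14\left(\partial_m^2\bar h_{kk}-2\partial_m\partial_k\bar h_{mk}+\partial_k^2\bar h_{mm}\right)=\tfrac12{\cal D}^i{\cal D}^j\Phi_{ij},
\]
where ${\cal D}^i=\partial_m(\partial_i+e_3^i\partial_t)-m^i\partial_t\partial_k$. On solutions of the wave equation,
\[
{\cal D}=\tfrac12\bar m\,\partial_m^2+e_3\,\partial_m\partial_k-\tfrac12m\,\partial_k^2 .
\]
In the coordinates $(u=t-z,z,w)$ we have $\partial_k=\partial_z$ and
\[
\Phi_{ij}=2\int_0^\infty Q_{ij}(u-s)\,\delta(2sz+s^2-\rho)\,ds .
\]
On the delta function, $\partial_m$ acts as $-(w/s)\partial_z$. It follows that
\begin{equation}
\psi=\partial_z^4\left[\frac{Q_{ij}(u-s)\,p^ip^j}{2r}\right],\qquad
p=\frac{w^2}{2s^2}\,\bar m-\frac ws\,e_3-\frac12m .
\label{psi}
\end{equation}

The bracket is $O(z^3)$ as $z\to+\infty$ and vanishes for $s>u$. We may therefore integrate eq.(\ref{SM}) by parts four times, with
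\[
\partial_z^4K=\frac{3840\,\rho^2s^7(3\rho^2-8\rho s^2+3s^4)}{(\rho+s^2)^9}.
\]
Turn axis 1 along the impact vector, and define
\[
q_2=Q_{11}-Q_{22},\qquad q_1=Q_{13},\qquad q_0=Q_{33}.
\]
As a function of $\phi$, $q_n$ contains only the modes $e^{\pm in\phi}$. One finds
\begin{align}
S_M=1920M\int_0^\infty&\frac{\rho s^2(3\rho^2-8\rho s^2+3s^4)}{(\rho+s^2)^9}\nonumber\\
&\times\left[(\rho^2+s^4)q_2-4bs(\rho-s^2)q_1+6\rho s^2q_0\right]ds ,
\label{SMQ}
\end{align}
with each $q_n$ taken at time $u-s$.

We seek the solution in the form
\begin{equation}
V_M=M\sum_{n=0}^2b^{-n}\int_0^\infty s^{n-4}g_n(y)\,q_n(u-s)\,ds,\qquad y=\frac{s^2}{s^2+b^2}.
\label{VM}
\end{equation}
For any $g(\rho)$, $\nabla^2(b^{-n}g\,e^{in\phi})=4b^ne^{in\phi}\partial_\rho(\rho^{1-n}\partial_\rho g)$. By homogeneity we may put $s=1$, and the conditions are
\[
\partial_\rho(\rho^{1-n}\partial_\rho g_n)=\frac{480(3\rho^2-8\rho+3)}{(1+\rho)^9}\times
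\begin{cases}\rho^2+1,&n=2,\\-4\rho(\rho-1),&n=1,\\6\rho^2,&n=0.\end{cases}
\]
Two integrations from $\rho=\infty$ give polynomials:
\begin{align}
g_2&=180y^2-760y^3+1440y^4-1536y^5+920y^6-240y^7,\nonumber\\
g_1&=-480y^3+2208y^4-3968y^5+3200y^6-960y^7,\label{g}\\
g_0&=540y^4-1872y^5+2040y^6-720y^7.\nonumber
\end{align}
Each term of eq.(\ref{VM}) is then $O(b^{-n-4})$ at fixed $u$, so this is the solution selected by eq.(\ref{sol}). Unlike eq.(\ref{def}), it depends on the past history of the source.

The kernels are absolutely integrable. If the source settles to $Q_{ij}\propto e^{-i\Omega u}$, real parts being understood, the terms of order $Q$ and $MQ$ therefore settle to
\begin{equation}
V=\frac{2q_2}{b^2}+\frac{M}{b^3}\sum_{n=0}^2T_n(\beta)\,q_n,\qquad
T_n=\int_0^\infty v^{n-4}g_n\,e^{i\beta v}dv,
\label{Vmono}
\end{equation}
where $\beta=b\Omega$ and $y=v^2/(1+v^2)$. These integrals reduce to
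\begin{equation}
J(\beta)=\int_0^\infty\frac{e^{i\beta v}dv}{1+v^2}
=\frac1{2i}\left[e^{-\beta}E_1(-\beta-i0)-e^{\beta}E_1(\beta)\right],
\end{equation}
where $E_1$ is the exponential integral. Indeed, let $L_j=\int_0^\infty y^je^{i\beta v}(1+v^2)^{-1}dv$. Rescaling $v$ shows that
\[
(2j+2)L_{j+1}=\beta L_j'+(2j+1)L_j ,
\]
while $L_0=J$ and $J''=J-i/\beta$. The integrands of $T_2$ and $T_0$ are of this type, with the polynomials $g_2/y$ and $(1-y)g_0/y^2$. So is that of $T_1$ after one integration by parts, since $v^{-3}dv=dy/2y^2$. The outcome is
\begin{align}
T_2&=\tfrac1{192}\big[(1395+87\beta^2-88\beta^4-\beta^6)J-(627\beta+6\beta^3+5\beta^5)J'\nonumber\\
&\qquad\qquad+i(77\beta+85\beta^3+\beta^5)\big],\nonumber\\
T_1&=-8-\tfrac{\beta^2}{16}-\tfrac{\beta^4}{12}
-\tfrac{i\beta}{48}\big[(195+5\beta^4)J-(195\beta-\beta^3-\beta^5)J'\big],\label{T}\\
T_0&=\tfrac1{64}\big[(105+165\beta^2-28\beta^4+\beta^6)J-(105\beta+2\beta^3-5\beta^5)J'\nonumber\\
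&\qquad\qquad-i(105\beta-31\beta^3+\beta^5)\big].\nonumber
\end{align}

Thus, {\em at orders $Q$ and $MQ$, and for every $b\Omega$, the delay is given by eqs.(\ref{Vmono}) and (\ref{T}), the fractional frequency modulation is $i\Omega V$, and the radial and tangential deflections are}
\begin{align}
\alpha_1&=-\frac{4q_2}{b^3}+\frac M{b^4}\sum_{n=0}^2(\beta T_n'-3T_n)\,q_n,\nonumber\\
\alpha_2&=\frac{8Q_{12}}{b^3}+\frac M{b^4}\left(4T_2Q_{12}+T_1Q_{23}\right).
\label{defl}
\end{align}

The exponential integrals of \cite{fakir}, which cancel at order $G$, do occur at order $G^2$. They bring no slow fall-off with them. For $\beta\gg1$, the lowest powers in eq.(\ref{g}) give
\begin{equation}
T_2\sim-\frac{360i}{\beta^3},\qquad T_1\sim-\frac{2880}{\beta^4},\qquad T_0\sim\frac{12960i}{\beta^5}.
\end{equation}
In the wave zone the mass correction to the deflection therefore decreases as $1/b^7$.

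\bigskip
These results can be checked in three independent ways. First, eq.(\ref{T}) gives
\[
T_2(0)=\frac{465\pi}{128},\qquad T_1(0)=-8,\qquad T_0(0)=\frac{105\pi}{128}.
\]
The static quadrupole perturbation of the Schwarzschild metric \cite{rw} is $\delta g_{tt}=f{\cal H}$, $\delta g_{rr}={\cal H}/f$, $\delta g_{AB}=r^2{\cal K}\gamma_{AB}$, with $f=1-2M/r$. To first order in $M$, ${\cal H}=3Q_{nn}r^{-3}(1+3M/r)$ and ${\cal K}={\cal H}(1-M/2r)$, where $n$ is the unit radial vector. Integrate $\frac12\delta g_{kk}$ along the bent ray $1/r=\sin\theta/b+M(1-\cos\theta)^2/b^2$. The term in $M$ is
\[
\frac{3M}{b^3}\int_0^\pi Q_{nn}\left[(1-\cos\theta)^2+5\sin^2\theta-\tfrac14\sin^4\theta\right]d\theta,
\qquad n=e_1\sin\theta+e_3\cos\theta ,
\]
which reproduces all three numbers.

Second, $\re J=\frac\pi2e^{-\beta}$, so that $\re T_2=T_2(0)-2\pi\beta+O(\beta^2)$. The term in $\beta$ multiplies eq.(\ref{def}) by $1-\pi M\Omega$. This removes the known factor $1+\pi M\Omega$ by which tails amplify the radiative moment \cite{tails}. A ray in the near zone feels the moment of the source itself, as it should.

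Third, eq.(\ref{N}) also follows from eq.(\ref{S}). At large $b$ and fixed $u$, one has $z\simeq\rho/2s$ and $\psi\simeq w^4\ddot C/4z^5$. The double integral in eq.(\ref{S}) equals $\int_0^\infty|\int_z^\infty\psi\,dz'|^2dz$, and so
\[
N\simeq-\frac1{b^4}\int_0^\infty\Big|\int_0^ss'^3\,\ddot C(u-s')\,ds'\Big|^2\frac{ds}{s^2}.
\]
Regard this and eq.(\ref{N}) as quadratic forms in $\int_0^sA(u-s')ds'$. Both are diagonal in the Mellin modes $s^{1/2+i\omega}$, with the same multiplier $(\omega^2+\frac14)(\omega^2+\frac94)(\omega^2+\frac{25}4)$. They therefore agree.

\bigskip
How large are the new terms? The binary considered in \cite{fakir} has $H=6$ cm and a wave period of five hours. With a total mass of two suns, $M\Omega\approx3\times10^{-9}$, and the mass correction at $b\Omega=1$ is about one part in $10^8$. For a ray passing in the near zone of a compact binary, the coefficient of $q_2$ changes by the fraction $465\pi M/256b$, which is $6\%$ at $b=100M$.

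For the timing of background clocks there is also a qualitatively new effect. Average over a ring of fixed $b$. The harmonic terms, which are all that the linear theory contains, drop out. Eqs.(\ref{grad}) and (\ref{N}) leave
\begin{equation}
\langle E_{obs}\rangle-1=\frac1{b^4}\Big\{12|A(u)|^2+\int_0^u\big[4s^3|\dot C|^2+12s|C|^2\big]d\tau\Big\}+O(b^{-6}).
\end{equation}
Hence, once any wave has reached the observer, light from a sufficiently wide ring is on average advanced, blue-shifted and deflected outwards, relative to the quiet source. For steady emission over many periods, the largest part of the $b^{-4}$ shift is $L(u/b)^4$. Here $L$, the mean of $|\dot C|^2$, is the apparent isotropic luminosity in units of $c^5/G$.

We have placed the observer at null infinity and the light source in the region not yet reached by the waves. Finite distances add terms at the two ends of the ray, which are known at linear order \cite{ksge,kkp} and are not computed here. Uniformity in $b\Omega$ has been obtained at order $G^2$ only.

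In the end, nonlinearity does not restore the hope of an early detection by close alignment. It does change what the light records. In the linear theory, a ray reads the multipoles of the source at a single instant. In the full theory it also carries their history, through eq.(\ref{VM}), and the energy they have radiated, through eq.(\ref{N}).

\vspace*{1cm}
\centerline{\bf Acknowledgements}
\vspace*{0.5cm}
The question comes from \cite{fakir}, and the use of a single delay potential from \cite{def}. Related ideas appear in work on the focusing and retardation of null geodesics \cite{psw}, on null geodesics near null infinity \cite{amo}, and on moments of the news as observables for timelike curves \cite{gn}.

\end{document}
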